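# Attaining Time-Energy Uncertainty Relations

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the minimal time needed to convert one mixed state into another at a given energy uncertainty.

The *first section* reviews the quantum speed limits known for mixed states.

The *second section* treats general processes, in which the system is coupled to an initially uncorrelated environment. It derives a Mandelstam-Tamm bound that is attained for every pair of states in every finite dimension, and that semidefinite programming computes in polynomial time. The bound can exceed the Bures and Euclidean bounds by an arbitrarily large factor.

The *third section* turns to unitary evolution. Here the same construction dominates the Bures and Grassmann bounds, and is always within a factor $\pi/2$ of the minimal time. It is exact along every geodesic whose Hamiltonian satisfies $\tau\|H_t\|\le\pi/2$, whatever the spectrum of the state. Computing the minimal time of unitary evolution for all pairs of states is proven to be NP-hard.

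## 1 Introduction

### 1.1 Speed limits for mixed states

Consider a system with Hilbert space $\mathcal H$ of dimension $d\ge2$, and set $\hbar=1$. A *process* from $\rho$ to $\sigma$ consists of a finite-dimensional environment in a state $\gamma$ and a piecewise continuous joint Hamiltonian $H_t$. In a time $\tau$, this Hamiltonian drives $\rho\otimes\gamma$ to a state whose marginal is $\sigma$. Unitary evolution is the case without an environment. We call

$$\tau\,\overline{\Delta E}=\int_0^\tau dt\,\Delta E_t$$

the *action* of the process, where $\Delta E_t$ is the standard deviation of $H_t$ in the joint state. A quantum speed limit (QSL) of Mandelstam-Tamm type [1] is a lower bound on the action that depends only on $\rho$ and $\sigma$.

For pure states the minimal action is the Fubini-Study distance [2]. For mixed states the standard bound, for both closed [3] and open [4] systems, is the Bures angle,

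$$\tau\,\overline{\Delta E}\ \ge\ \mathcal L(\rho,\sigma):=\arccos\|\sqrt\rho\sqrt\sigma\|_1 .$$

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert-Schmidt and operator norms.

Campaioli [5] emphasised the looseness of this bound. He derived the QSLs $T_\Theta$ and $T_\Phi$ for unitary evolution, and $T_D=\|\rho-\sigma\|_2/\overline{\|\dot\rho_t\|_2}$ for general processes, from the geometry of generalised Bloch vectors. They become time-energy relations through the inequality $\|\dot\rho_t\|_2\le\sqrt2\,\Delta E_t$. He also proposed an iterative search for the fastest Hamiltonian at fixed $\Delta E$, and left open the problem of finding a generally attainable QSL.

For unitary evolution, Andersson and Heydari [6] identified the minimal action with a geodesic distance $\mathcal D(\rho,\sigma)$ between isospectral states. Hörnedal, Allan and Sönnerborn [7] studied $\mathcal D$ as the tightest extension of the Mandelstam-Tamm bound, and noted that further work was needed to make it usable. They also obtained an explicit Grassmann bound, which is not tight in general. More recently, Mai and Yu [8] gave a QSL attainable for all qubit states, with a speed built from $\rho_t$ and $\dot\rho_t$. Prośniak and Życzkowski [9] treated generators of fixed norm, with bounds that are exact for pure states but generally not for mixed ones.

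### 1.2 From lower bounds to minimal times

Our approach is to describe an evolution by the overlaps between the evolved eigenvectors of $\rho$ at different times. In these variables the search for the fastest process is a convex problem. It gives the exact minimal action for general processes (Theorem 1). For unitary evolution it gives a computable bound (Theorem 4) that equals $\mathcal D$ in an explicit range (Theorem 5). Unless P = NP, no efficiently computable bound equals $\mathcal D$ everywhere (Theorem 7).

The use of Gram matrices is borrowed from quantum query complexity [10], and the geometry of frames is that of Refs. [6,7]. Semidefinite programs have been applied before to the state-independent time-energy cost of a channel [11] and to lower bounds in constrained control [12,13].

All comparisons below are made at equal energy uncertainty. QSLs with different notions of speed need not be ordered along an arbitrary orbit, and we claim no such ordering.

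## 2 The minimal time of general processes

> **Section abstract.** We introduce an angle between states that is the limit of a sequence of semidefinite programs. We prove that it equals the minimal action, and compare it with earlier bounds.

### 2.1 The frame angle

The Bures angle can be attained by driving a purification of $\rho$ [14]. An uncorrelated environment has no access to that purification. It can only act on the eigenvectors of $\rho$, and it must keep them orthonormal. We build this constraint into the distance.

Let $R$ be the support of $\rho$, let $r=\dim R$, and let $\iota:R\to\mathcal H$ be the inclusion. We also write $\rho$ for its restriction to $R$. A *frame* is an isometry $F$ from $R$ into any finite-dimensional Hilbert space. Lengths are measured with

$$\langle X,Y\rangle_\rho=\operatorname{Re}\operatorname{tr}[\rho X^\dagger Y],$$

for which every frame is a unit vector. The target state enters through the compact convex set

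$$\mathcal K=\{K:R\to\mathcal H\ :\ K^\dagger K\le \mathbb 1,\ \ K\rho K^\dagger\le\sigma\}.\tag{1}$$

For $n\ge1$, let $f_n$ be the largest $f$ for which some $K\in\mathcal K$ and some block matrix $G=(G_{ab})_{a,b=0}^n$, with blocks acting on $R$, satisfy

$$G\ge0,\qquad G_{aa}=\mathbb 1,\qquad G_{0n}=\iota^\dagger K,\qquad \operatorname{Re}\operatorname{tr}[\rho\, G_{a-1,a}]\ge f\quad(1\le a\le n).\tag{2}$$

We define the *frame angle* $\Omega$ by

$$\Omega_n=n\arccos f_n,\qquad \Omega(\rho,\sigma)=\sup_n\Omega_n .$$

**Theorem 1.** *Let $\rho$ and $\sigma$ be any two states.*

*(i) Every process from $\rho$ to $\sigma$ satisfies*
$$\tau\,\overline{\Delta E}\ \ge\ \Omega(\rho,\sigma).\tag{3}$$

*(ii) Equality is attained with a pure environment of dimension $1+dr$.*

*(iii) For every $n$, $\ 0\le\Omega-\Omega_n\le 6\,(r/n^2)^{1/3}$.*

To prove the theorem we convert processes into curves of frames and back. The following lemma, proven in Sec. A.1, relates these curves to Eq. (2).

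**Lemma 2.** *Let $\mathcal K$ be any compact set of contractions $R\to\mathcal H$ that contains $0$, and define $\Omega_n$ and $\Omega$ by Eq. (2). Call a piecewise smooth curve of frames admissible if its endpoints satisfy $F_0^\dagger F_1=\iota^\dagger K$ for some $K\in\mathcal K$. Then $\Omega$ is the minimal length of an admissible curve. It is attained by a smooth curve of frames in $\mathbb C^{2r}$, and the estimate in Theorem 1(iii) holds.*

**Proof of Theorem 1.** Part (iii) is contained in the lemma.

For part (i), purify the environment with an idle system, so that it starts in a pure state $|0\rangle$. Subtract from $H_t$ its mean value. Neither step changes $\Delta E_t$ or the final marginal. If $U_t$ is the joint propagator, the frames $F_t=U_t(\iota\otimes|0\rangle)$ then have speed $\|\dot F_t\|_\rho=\Delta E_t$.

The operator $K=(\mathbb 1\otimes\langle0|)F_\tau$ is a contraction, and $K\rho K^\dagger$ is one of the positive terms in the partial trace that yields $\sigma$. Hence $K\in\mathcal K$. Since $F_0^\dagger F_\tau=\iota^\dagger K$, the curve is admissible, and its length is at least $\Omega$.

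For part (ii), take a shortest admissible curve in $\mathbb C^{2r}$ and its operator $K$. Write $\sigma-K\rho K^\dagger=q\chi$, where $\chi$ is a state and $q=\operatorname{tr}[\rho(\mathbb 1-K^\dagger K)]$. Let $|\chi\rangle\in\mathcal H\otimes\mathbb C^d$ purify $\chi$. With the environment $E=\mathbb C|0\rangle\oplus(\mathbb C^d\otimes R)$, define

$$V=K\otimes|0\rangle+|\chi\rangle\otimes\sqrt{\mathbb 1-K^\dagger K}.$$

This is a frame, and $\operatorname{tr}_E[V\rho V^\dagger]=K\rho K^\dagger+q\chi=\sigma$.

The frames $\iota\otimes|0\rangle$ and $V$ have the same overlap $\iota^\dagger K$ as the endpoints of the curve. Since $\dim(\mathcal H\otimes E)\ge2r$, an isometry maps the curve to a curve $F_t$ in $\mathcal H\otimes E$ that joins them. Set

$$H_t=i\big(\dot F_tF_t^\dagger-F_t\dot F_t^\dagger-F_tF_t^\dagger\dot F_tF_t^\dagger\big).\tag{4}$$

Because $F_t^\dagger\dot F_t$ is anti-Hermitian, $H_t$ is Hermitian and $\dot F_t=-iH_tF_t$. It therefore defines a process from $\rho$ to $\sigma$, with $\Delta E_t\le\|H_tF_t\|_\rho=\|\dot F_t\|_\rho$. Its action is at most $\Omega$, and by part (i) it equals $\Omega$. ∎

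**Remark.** The bound is invariant under composition: $\Omega(\rho\otimes\alpha,\sigma\otimes\alpha)=\Omega(\rho,\sigma)$. One inequality follows by leaving the ancilla idle, and the other by regarding it as part of the environment.

### 2.2 Feasibility

By Schur complements, the conditions in Eq. (1) are the linear matrix inequalities

$$\begin{pmatrix}\mathbb 1&K\\K^\dagger&\mathbb 1\end{pmatrix}\ge0,\qquad\begin{pmatrix}\sigma&K\rho\\\rho K^\dagger&\rho\end{pmatrix}\ge0 .$$

Thus Eq. (2) is a semidefinite program of size polynomial in $n$ and $d$. We may impose $f\ge-1$ and restrict the range of $K$ to the support of $\sigma$. The feasible set is then bounded, and $K=0$, $G=\mathbb 1$, $f=-1/2$ is strictly feasible.

By Theorem 1(iii), $n=O(\sqrt r\,\epsilon^{-3/2})$ suffices for accuracy $\epsilon$. Standard algorithms therefore compute $\Omega$ in time polynomial in the input size and $1/\epsilon$. The construction in Sec. A.1 and Eq. (4) turn a solution into a Hamiltonian whose action is within $\epsilon$ of the minimum.

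### 2.3 Tightness

By Theorem 1(ii), no bound of the form $\tau\overline{\Delta E}\ge g(\rho,\sigma)$ that holds for general processes exceeds $\Omega$ for any pair of states. We now quantify the improvement.

**Proposition 3.** *(a) $\Omega\ge\Omega_1\ge\mathcal L$.*

*(b) $\Omega_1\ge\arcsin\sqrt\delta$, where $\delta$ is the total variation distance between the ordered spectra of $\rho$ and $\sigma$.*

*(c) If $\rho=\sum_ip_i|i\rangle\langle i|$ and $\sigma=\sum_iq_i|i\rangle\langle i|$ commute, then*
$$\Omega(\rho,\sigma)^2=\sum_{i:\,q_i<p_i}p_i\arccos^2\sqrt{q_i/p_i}.\tag{5}$$

**Proof of Proposition 3.** Note that $f_1=\max_{K\in\mathcal K}\langle\iota,K\rangle_\rho$.

(a) The inequality $K\rho K^\dagger\le\sigma$ implies $K\sqrt\rho=\sqrt\sigma\,C$ for a contraction $C$. Hence $f_1\le\|\sqrt\rho\sqrt\sigma\|_1$.

(b) The operator $K\rho K^\dagger\le\sigma$ has the same nonzero eigenvalues as $\sqrt\rho K^\dagger K\sqrt\rho\le\rho$. Its ordered eigenvalues are thus bounded by those of both states, so $\|K\|_\rho^2\le1-\delta$. The Cauchy-Schwarz inequality gives $f_1\le\sqrt{1-\delta}$.

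(c) For $p_i>0$ let $\theta_i=\arccos\min\{1,\sqrt{q_i/p_i}\}$. Every $K\in\mathcal K$ has $|\langle i|K|i\rangle|\le\cos\theta_i$. Along an admissible curve, the unit vector $F_s|i\rangle$ therefore travels a length of at least $\theta_i$. For any speeds $v_i$, Minkowski's inequality gives

$$\int ds\Big(\sum_ip_iv_i^2\Big)^{1/2}\ge\Big(\sum_ip_i\Big(\int ds\,v_i\Big)^2\Big)^{1/2},\tag{6}$$

so $\Omega^2\ge\sum_ip_i\theta_i^2$. Equality is reached by the curve $F_s|i\rangle=\cos(s\theta_i)|i\rangle\oplus\sin(s\theta_i)|i\rangle$, with $K|i\rangle=\cos\theta_i|i\rangle$. ∎

As an example, take a maximally mixed qubit to the state with populations $1/2\pm\delta$. The three bounds on the action are:

| Bound | Value | Small $\delta$ | Erasure, $\delta=1/2$ |
|---|---|---|---|
| From $T_D$ [5] | $\delta$ | $\delta$ | $1/2$ |
| Bures angle [3,4] | $\frac12\arcsin2\delta$ | $\delta$ | $\pi/4$ |
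| Frame angle (exact) | $\frac1{\sqrt2}\arcsin\sqrt{2\delta}$ | $\sqrt\delta$ | $\pi/(2\sqrt2)$ |

This gap is typical. If $\rho$ has full rank and $\sigma=\rho+\epsilon X$, the earlier bounds are $O(\epsilon)$. By part (b), $\Omega$ is at least of order $\sqrt\epsilon$ whenever $X$ changes the spectrum to first order. The square root reflects the known fact that the entropy of an uncorrelated system is stationary under any coupling [15].

## 3 The minimal time of isolated evolution

> **Section abstract.** One linear constraint adapts the frame angle to unitary evolution. We compare the resulting bound with the minimal action $\mathcal D$, find a range in which the two coincide, and show that some restriction on that range is unavoidable.

### 3.1 A frame angle for isospectral states

Let $\rho=\sum_j\lambda_jP_j$ and $\sigma=\sum_j\lambda_jQ_j$, where the $\lambda_j$ are the $m$ distinct eigenvalues, including zero if it occurs. The Grassmann bound [7] states that $\mathcal D\ge\mathcal G$, where

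$$\mathcal G^2=\sum_j\lambda_j\sum_k\theta_{jk}^2$$

and the $\theta_{jk}$ are the principal angles between the ranges of $P_j$ and $Q_j$.

A unitary that maps $\rho$ to $\sigma$ must carry each eigenspace onto the matching one, an observation that also motivates Ref. [5]. We say that a process *respects eigenspaces* if, whenever $\lambda_j>0$, it sends all states supported on $P_j$ to states supported on $Q_j$. Let $\Omega^{\rm u}_n$ and $\Omega^{\rm u}$ be defined by Eq. (2), with $\mathcal K$ replaced by

$$\mathcal K^{\rm u}=\{K:R\to\mathcal H\ :\ K^\dagger K\le\mathbb 1,\ \ \sigma K=K\rho\}.$$

Lemma 2 and Sec. 2.2 apply to this set as well.

**Theorem 4.** *For all isospectral states,*
$$\max\{\mathcal L,\mathcal G\}\ \le\ \Omega^{\rm u}\ \le\ \mathcal D\ \le\ \frac\pi2\,\Omega^{\rm u}.$$
*Moreover, $\Omega^{\rm u}$ is the minimal action among processes that respect eigenspaces, and one ancillary qubit suffices to attain it.*

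**Proof of Theorem 4.** If a process respects eigenspaces, the operator $K$ in the proof of Theorem 1(i) maps the range of $P_j$ into that of $Q_j$. It then lies in $\mathcal K^{\rm u}$, so the action is at least $\Omega^{\rm u}$. In particular, $\Omega^{\rm u}\le\mathcal D$.

Conversely, blockwise polar decomposition writes any $K\in\mathcal K^{\rm u}$ as $W|K|$. Here $W$ is a frame with $\sigma W=W\rho$, and $|K|$ commutes with $\rho$. The proof of Theorem 1(ii) then applies with

$$V=W|K|\otimes|0\rangle+W\sqrt{\mathbb 1-|K|^2}\otimes|1\rangle,$$

which respects eigenspaces and has marginal $\sigma$.

For $K\in\mathcal K^{\rm u}$ we have $K\rho K^\dagger=\sqrt\sigma KK^\dagger\sqrt\sigma\le\sigma$. Hence $\Omega^{\rm u}\ge\Omega\ge\mathcal L$.

Next, follow the range of $F_sP_j$ along an admissible curve. The cosines of the principal angles between its initial and final positions are the singular values of $P_jKP_j=P_jQ_jKP_j$. These do not exceed the singular values of $P_jQ_j$. Geodesic distance on a Grassmannian is the Euclidean norm of the principal angles [16], so

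$$\int ds\,\|\dot F_sP_j\|_2\ge\Big(\sum_k\theta_{jk}^2\Big)^{1/2}.\tag{7}$$

Together with Eq. (6), this gives $\Omega^{\rm u}\ge\mathcal G$.

Finally, $\mathcal K^{\rm u}$ is a product of unit balls of square matrices. The linear function $\langle\iota,K\rangle_\rho$ therefore reaches its maximum $\cos\Omega_1^{\rm u}$ at a frame $W$. Extend $W$ to a unitary $e^{-iH}$ on $\mathcal H$ with $\|H\|\le\pi$. Since $|x|\le\frac\pi2|e^{-ix}-1|$ for $|x|\le\pi$,

$$\mathcal D\le\|H\iota\|_\rho\le\frac\pi2\|W-\iota\|_\rho\le\frac\pi2\,\Omega_1^{\rm u}\le\frac\pi2\,\Omega^{\rm u}.\qquad∎$$

The first level, $\Omega^{\rm u}_1=\arccos\sum_j\lambda_j\|P_jQ_j\|_1$, is the angle associated with Sjöqvist's interferometric distance [17].

### 3.2 Attainability without an ancilla

Write the propagator of the isolated system as $\dot U_t=-iU_th_t$, so that $H_t=U_th_tU_t^\dagger$. The geodesics studied in Refs. [6,7] are generated by the solutions of

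$$P_jh_tP_j=0\ \text{ for all }j,\qquad \rho\dot h_t+\dot h_t\rho=i[h_t^2,\rho].\tag{8}$$

Such a solution is time-optimal up to the injectivity radius [6]. The next theorem gives an explicit range, independent of spectrum and dimension, in which it is time-optimal and saturates our bound.

**Theorem 5.** *Let $h_t$ solve Eq. (8), and let $\sigma=U_\tau\rho U_\tau^\dagger$ with $\tau>0$. If $\tau\|h_t\iota\|\le\pi/2$ for all $t\in[0,\tau]$, then*
$$\tau\,\overline{\Delta E}=\Omega^{\rm u}(\rho,\sigma)=\mathcal D(\rho,\sigma).$$
*If, in addition, $\iota^\dagger h_0^2\iota$ does not commute with $\rho$, then $\Omega^{\rm u}>\max\{\mathcal L,\mathcal G\}$.*

We first bound the Lagrange multiplier of the constraint $F^\dagger F=\mathbb 1$. We then use Wirtinger's inequality to compare the orbit with a shortest admissible curve.

**Proof of Theorem 5.** Let $F_t=U_t\iota$. By Eq. (8), $\Lambda=(h^2+i\dot h)\rho$ is Hermitian, and hence supported on $R$. Differentiating twice gives

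$$\ddot F\rho=-F\Lambda.\tag{9}$$

It follows that $\langle\dot F,\ddot F\rangle_\rho=0$. Since $\operatorname{tr}[\rho h]=0$, the uncertainty $\Delta E=\|\dot F\|_\rho$ is constant.

On $R$ we have $\Lambda\rho^{-1}+\rho^{-1}\Lambda=2\iota^\dagger h^2\iota$. Solving this equation yields

$$\Lambda=2\int_0^\infty ds\;e^{-s\rho^{-1}}\,\iota^\dagger h^2\iota\;e^{-s\rho^{-1}}\ \le\ \|h\iota\|^2\rho\ \le\ \Big(\frac\pi{2\tau}\Big)^2\rho.\tag{10}$$

Let $F'$ be a shortest admissible curve for $\mathcal K^{\rm u}$, traversed at constant speed over $[0,\tau]$, and let $K$ be its operator. After an isometry into $\mathcal H\oplus R$, we may assume that $F'_0=\iota$ and $F'_\tau=K\oplus\sqrt{\mathbb 1-K^\dagger K}$. Also $K=F_\tau C$, where $C=F_\tau^\dagger K$ commutes with $\rho$.

Put $Y=F'-F$, so that $Y_0=0$. Integration by parts gives

$$\frac{(\Omega^{\rm u})^2}\tau-\tau\Delta E^2=\int_0^\tau dt\,\Big(\|\dot Y\|_\rho^2-2\langle\ddot F,Y\rangle_\rho\Big)+2\langle\dot F_\tau,Y_\tau\rangle_\rho .$$

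The last inner product is the real part of $i\operatorname{tr}[\iota^\dagger h_\tau\iota\,(C-\mathbb 1)\rho]$. It vanishes because $(C-\mathbb 1)\rho$ is block diagonal and the diagonal blocks of $h_\tau$ are zero.

Since $F$ and $F'$ are both frames, $F^\dagger Y+Y^\dagger F=-Y^\dagger Y$. Equation (9) then gives $2\langle\ddot F,Y\rangle_\rho=\operatorname{tr}[\Lambda Y^\dagger Y]$. By Eq. (10),

$$\frac{(\Omega^{\rm u})^2}\tau-\tau\Delta E^2\ \ge\ \int_0^\tau dt\,\Big(\|\dot Y\|_\rho^2-\Big(\frac\pi{2\tau}\Big)^2\|Y\|_\rho^2\Big)\ \ge\ 0 .$$

The last step is Wirtinger's inequality for functions that vanish at one endpoint. Thus $\tau\Delta E\le\Omega^{\rm u}\le\mathcal D\le\tau\Delta E$.

It remains to prove strictness. If $\Omega^{\rm u}=\mathcal L$, then $F$ is an arc of a great circle, so $\ddot F\propto F$. If $\Omega^{\rm u}=\mathcal G$, then $F$ saturates Eqs. (6) and (7). Each $FP_j$ is then a shortest curve of constant speed among frames on the range of $P_j$, so $\ddot FP_j$ maps into the range of $FP_j$ (see Sec. A.1). In either case Eq. (9) makes $\Lambda$ commute with $\rho$, and then $\iota^\dagger h^2\iota$ does too. ∎

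**Remark.** The constant $\pi/2$ is optimal for every $\rho\neq\mathbb 1/d$. Take $h=|a\rangle\langle b|+|b\rangle\langle a|$, for eigenvectors with different eigenvalues. For $\pi/2<\tau<\pi$, the Hamiltonian $-h$ reaches the same state in the shorter time $\pi-\tau$.

**Remark.** If $m\ge3$, the condition for strict improvement holds for generic $h_0$.

Exactness can also be guaranteed from the endpoints, as we prove in Sec. A.2.

**Corollary 6.** *Let $m\ge2$. Then $\Omega^{\rm u}=\mathcal D$ in each of the following cases.*

*(a) $\mathcal D\le\frac\pi2\sqrt{\lambda_{\min}}$, where $\lambda_{\min}$ is the smallest nonzero eigenvalue.*

*(b) $\sigma=e^{-iZ}\rho\,e^{iZ}$ for a Hermitian $Z$ with $\|Z\|\le1/(60\lceil\log_2m\rceil)$.*

### 3.3 The trade-off between tightness and feasibility

Ref. [5] suggests that the tightness of a QSL competes with the ease of computing it. For unitary evolution this can be made precise.

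**Theorem 7.** *There is a constant $c>0$ such that computing $\mathcal D(\rho,\sigma)$ to within $c\,d^{-15}$ is NP-hard, for isospectral states with rational entries. The same holds for the minimal action over time-independent Hamiltonians.*

The proof is in Sec. A.3. The second statement concerns the brachistochrone problem of Ref. [5, Ch. 4]. Unless P = NP, no method solves all of its instances in polynomial time.

## Conclusions & Outlooks

The frame angle is the optimal Mandelstam-Tamm bound for general processes, and it can be computed efficiently. Its isospectral version is always attained with one ancillary qubit, and is attained without one in the range of Theorem 5. Outside that range we determine the minimal time of an isolated system only to within a factor $\pi/2$.

Theorem 7 rules out an efficient exact solution unless P = NP, but it leaves the best efficiently achievable factor open. Another open problem is to restrict the interactions, as many-body batteries require [5, Ch. 5], since locality is not visible in the Gram matrix.

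## A Appendix

### A.1 Proof of Lemma 2

**A shortest curve exists.** Let $\ell$ be the infimum of the admissible lengths. The curve $\cos s\,\iota\oplus\sin s\,\mathbb 1$, for $0\le s\le\pi/2$, is admissible with $K=0$. Hence $\ell\le\pi/2$.

In a fixed space, the frames form a compact connected manifold, and the admissible pairs of endpoints form a compact set. If that set is nonempty, a shortest admissible curve exists and is a geodesic.

The normal vectors to the manifold at $F$ are the gradients of the functions $\operatorname{tr}[\Lambda F^\dagger F]$ with $\Lambda$ Hermitian, so they have the form $F\Lambda\rho^{-1}$. A geodesic therefore obeys $\ddot F=-F\Lambda_s\rho^{-1}$. By linearity of this equation, if $v^\dagger F_0=v^\dagger\dot F_0=0$ for a vector $v$, then $v^\dagger F_s=0$ for all $s$. The geodesic thus stays in a subspace of dimension at most $2r$, and $\ell$ is attained in $\mathbb C^{2r}$.

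**Lower bound on $\ell$.** Cut a shortest curve into $n$ arcs of equal length, with endpoints $F_0,\dots,F_n$. Consecutive frames subtend an angle of at most $\ell/n$ on the unit sphere. Hence $G_{ab}=F_a^\dagger F_b$ is feasible with $f=\cos(\ell/n)$, and $\Omega_n\le\ell$.

**Upper bound on $\ell$.** Factor an optimal $G$ as $G_{ab}=F_a^\dagger F_b$. The $F_a$ are frames, and $\|F_a-F_{a-1}\|_\rho\le\Omega_n/n$. Enlarge the space by a frame $J$ whose range is orthogonal to all of theirs.

Fix $\eta>0$. Split $R=R_+\oplus R_-$, where $R_-$ is spanned by the eigenvectors of $\rho$ with eigenvalue below $\eta$. We join $F_0$ to $F_n$ in three stages.

*First*, rotate the frame on $R_-$ from $F_0$ to $J$ along $\cos s\,F_0+\sin s\,J$, leaving it fixed on $R_+$. This costs a length of at most $\frac\pi2\sqrt{r\eta}$.

*Second*, move the frame on $R_+$ through $F_0,\dots,F_n$. Let $A$, $A'$ and $J_+$ be the restrictions of $F_{a-1}$, $F_a$ and $J$ to $R_+$. Then $\|A-A'\|\le\Omega_n/(n\sqrt\eta)$. Define the isometries

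$$B=(A-J_+)/\sqrt2,\qquad B'=(A'-J_+)/\sqrt2,$$

and the unitary $W=(\mathbb 1-2B'B'^\dagger)(\mathbb 1-2BB^\dagger)$. The first reflection sends $A$ to $J_+$ and the second sends $J_+$ to $A'$. Thus $WA=A'$, and $W$ is the identity on $J(R_-)$.

Any two projectors satisfy $\|P-P'\|=\max\{\|(\mathbb 1-P')P\|,\|(\mathbb 1-P)P'\|\}$. Therefore

$$\|W-\mathbb 1\|=2\|BB^\dagger-B'B'^\dagger\|\le2\|B-B'\|=\sqrt2\,\|A-A'\| .$$

Write $W=e^{-iX}$ with $\|X\|\le\pi$, and follow the curve $e^{-isX}A$, which stays orthogonal to $J(R_-)$. Each eigenvalue $x$ of $X$ obeys $|x|=2\arcsin y\le2y(1+y^2)$, where $y=|e^{-ix}-1|/2$. The length of this curve is thus

$$\|XA\|_\rho\le\Big(1+\tfrac14\|W-\mathbb 1\|^2\Big)\|A'-A\|_\rho\le\Big(1+\frac{\Omega_n^2}{2\eta n^2}\Big)\frac{\Omega_n}n .$$

*Third*, rotate the frame on $R_-$ from $J$ to $F_n$, as in the first stage.

Adding the lengths gives

$$\ell\le\Omega_n+\frac{\Omega_n^3}{2\eta n^2}+\pi\sqrt{r\eta}.$$

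Choose $\eta=r^{-1/3}n^{-4/3}$ and use $\Omega_n\le\pi/2$. Then $\ell-\Omega_n\le(\pi^3/16+\pi)(r/n^2)^{1/3}\le6(r/n^2)^{1/3}$. In particular, $\ell=\Omega$. ∎

### A.2 Proof of Corollary 6

**(a)** As in the proof of Theorem 1, $\mathcal D$ is the length of a shortest curve of frames in $\mathcal H$ from $\iota$ to the manifold of frames $W$ with $\sigma W=W\rho$. Such a curve obeys Eq. (9) with $\Lambda$ Hermitian, and it meets that manifold orthogonally.

Orthogonality means that the anti-Hermitian blocks $P_jF^\dagger\dot FP_j$ vanish at the final time. Their derivatives $P_j(\dot F^\dagger\dot F-\Lambda/\lambda_j)P_j$ are Hermitian as well as anti-Hermitian, so the blocks vanish at all times.

Let $H_t$ be given by Eq. (4), and set $h=U^\dagger HU$. The diagonal blocks of $h$ are zero, and $(h^2+i\dot h)\rho=\Lambda$ is Hermitian. Hence Eq. (8) holds. Finally,

$$\lambda_{\min}\,\tau^2\|h_t\iota\|^2\le\tau^2\operatorname{tr}[\rho h_t^2]=\mathcal D^2,$$

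so Theorem 5 applies.

**(b)** Order the $\lambda_j$ increasingly. For $h_0$ with zero diagonal blocks, Eq. (8) reads $\dot h=i\,\mathcal T(h^2)$. The map $\mathcal T$ multiplies block $(j,k)$ by $\operatorname{sgn}(k-j)(1-g_{jk})$, where

$$g_{jj}=1,\qquad g_{jk}=\frac{2\min\{\lambda_j,\lambda_k\}}{\lambda_j+\lambda_k}\quad(j\ne k).$$

On the nonzero eigenvalues, $g$ is the entrywise product of the positive semidefinite matrices $\min\{\lambda_j,\lambda_k\}$ and $2/(\lambda_j+\lambda_k)$. A zero eigenvalue only adds an isolated diagonal entry. So $g$ is positive semidefinite with unit diagonal, and blockwise multiplication by $g$ is a contraction in operator norm.

Repeatedly halving the index set writes multiplication by $\operatorname{sgn}(k-j)$ as a sum of $\lceil\log_2m\rceil$ contractions. Thus $\|\mathcal T\|\le\kappa:=2\lceil\log_2m\rceil$. Set $\theta=1/(30\kappa)$, so that $\|Z\|\le\theta\le1/60$.

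For a Hermitian $X$ with $\|X\|\le2\theta$, put $B=\sum_jP_jXP_j$ and solve Eq. (8) from $h_0=X-B$. Since $\|\dot h\|\le\kappa\|h\|^2$, for $t\le1$ we have

$$\|h_t\|\le\frac{4\theta}{1-4\kappa\theta}\le5\theta,\qquad\|h_t-h_0\|\le25\kappa\theta^2t .$$

The unitary $W(X)=U_1e^{-iB}$ therefore satisfies

$$\|W(X)-\mathbb 1+iX\|\le\tfrac{25}2\kappa\theta^2+\big(e^{6\theta}-1-6\theta\big)\le\theta .$$

Write $\operatorname{Im}W=(W-W^\dagger)/2i$. The continuous map $X\mapsto X+\operatorname{Im}W(X)+\sin Z$ sends the ball $\|X\|\le2\theta$ into itself. By Brouwer's theorem it has a fixed point, at which $\operatorname{Im}W=-\sin Z$.

Both $W$ and $e^{-iZ}$ have their spectra in the open right half-plane, so they are equal. As $B$ commutes with $\rho$, we obtain $U_1\rho U_1^\dagger=\sigma$. Theorem 5 applies with $\tau=1$, since $5\theta<\pi/2$. ∎

### A.3 Proof of Theorem 7

We reduce from the maximum cut problem for unweighted graphs, which is NP-hard [18]. Quadratic optimisation over phases is known to be hard [19], and we derive the version that we need.

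**From cuts to phases.** Take a graph with $N$ vertices and edge set $\mathcal E$. Assign three phases $x_i,y_i,w_i$ to each vertex, and collect them in a vector $z$ of length $r=3N$. Define

$$q(z)=\sum_{ij\in\mathcal E}\operatorname{Re}x_ix_j-3N\sum_i\operatorname{Re}(x_iy_i+y_iw_i+w_ix_i)=:\sum_{a<b}b_{ab}\operatorname{Re}z_az_b .$$

Let $s_i=\operatorname{Im}x_i$, and let $\xi_i=\pm1$ be the sign of $\operatorname{Re}x_i$. Then

$$3-\operatorname{Re}(x_iy_i+y_iw_i+w_ix_i)=\tfrac12\big(|x_i-\bar y_i|^2+|\bar y_i-w_i|^2+|w_i-\bar x_i|^2\big)\ge\tfrac23s_i^2 .$$

Using $1-|\operatorname{Re}x_i|\le s_i^2$, we also have $\operatorname{Re}x_ix_j\ge\xi_i\xi_j-\frac32(s_i^2+s_j^2)$. Every degree is below $N$, so

$$q(z)\ge\sum_{ij\in\mathcal E}\xi_i\xi_j-9N^2,$$

with equality at $x_i=y_i=w_i=\xi_i$. Hence $\min q=|\mathcal E|-2\,\mathrm{maxcut}-9N^2$, which is an integer.

**From phases to states.** Let $A$ be the $r\times r$ matrix with zero diagonal, and with $A_{ab}=b_{ab}$ and $A_{ba}=1$ for $a<b$. Then $1\le\|A\|\le r^2$. For a small rational $\epsilon>0$, put $\mu=\epsilon\|A\|$ and $X=\epsilon A/2$. Define the rational isometry

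$$V=\begin{pmatrix}2X\\\mathbb 1-X^\dagger X\end{pmatrix}(\mathbb 1+X^\dagger X)^{-1}=\begin{pmatrix}M\\\sqrt{\mathbb 1-M^\dagger M}\end{pmatrix},\qquad M=\epsilon A+O(\mu^3).$$

All error terms are in operator norm, with absolute constants.

In dimension $d=2r$, let $\rho$ be diagonal and supported on the first $r$ coordinates, with the distinct eigenvalues

$$\lambda_a=\frac1r\Big(1+\epsilon^3\,\frac{2a-r-1}r\Big).$$

Let $\sigma=V\rho V^\dagger$. Note that $\|\cdot\|_\rho^2$ equals $\frac1r\|\cdot\|_2^2$ up to a factor between $1-\epsilon^3$ and $1+\epsilon^3$.

A unitary maps $\rho$ to $\sigma$ exactly when it sends $\iota$ to $VZ$, for some $Z=\operatorname{diag}(z)$. Put $C=MZ$ and $S=(C+C^\dagger)/2$.

**Lower bound.** Let $v$ be a unit eigenvector of $S$ with eigenvalue $s$. Along any curve of frames from $\iota$ to $VZ$, the vector $F_tv$ travels a length of at least $\arccos s$. By Eq. (6), the squared action is at least $(1-\epsilon^3)\frac1r\operatorname{tr}\arccos^2S$. Expanding $\arccos^2$, this equals

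$$\frac{\pi^2}4+\frac1r\operatorname{tr}\big[S^2-\pi S\big]+O(\mu^3).\tag{11}$$

**Upper bound.** Consider the unitary dilation

$$U=\begin{pmatrix}C&-\sqrt{\mathbb 1-CC^\dagger}\\\sqrt{\mathbb 1-C^\dagger C}&C^\dagger\end{pmatrix}=e^{-iH},\qquad\|H\|\le\pi .$$

Its Hermitian part has diagonal blocks $S$ and off-diagonal blocks $O(\mu^2)$. Since $H^2=\arccos^2\frac{U+U^\dagger}2$,

$$\iota^\dagger H^2\iota=\frac{\pi^2}4-\pi S+S^2+O(\mu^3).$$

Conjugation by $\mathbb 1\oplus Z$ leaves this block unchanged and turns the first block column of $U$ into $VZ$. A time-independent Hamiltonian therefore reaches $VZ$ with squared action at most the expression in Eq. (11).

**Conclusion.** Since $\operatorname{tr}[AZ]=0$, we have $\frac1r\operatorname{tr}S=O(\mu^3)$. Moreover,

$$\operatorname{tr}\Big[\Big(\frac{AZ+Z^\dagger A^\dagger}2\Big)^2\Big]=\tfrac12\|A\|_2^2+q(z).$$

Minimising over $z$ gives

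$$\mathcal D^2=\frac{\pi^2}4+\frac{\epsilon^2}r\Big(\tfrac12\|A\|_2^2+\min q\Big)+O(\epsilon^3r^6),$$

and the same expansion holds for the time-independent minimum.

Choose $\epsilon=c_0r^{-7}$, with $c_0$ a rational constant small enough that the error is below $\epsilon^2/(4r)$. An estimate of $\mathcal D$ to within a sufficiently small constant times $r^{-15}$ then determines the integer $\min q$, and with it the maximum cut. ∎
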